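\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Sel}{\operatorname{Sel}}
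\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The thrice punctured line in arbitrary depth]{Explicit Chabauty-Kim theory for the thrice punctured line in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\PP^1\setminus\{0,1,\infty\}$. Dan-Cohen and Wewers expressed the coefficients of the unipotent $p$-adic Hodge morphism $h_2$ through logarithms and dilogarithms of rational numbers. We treat $h_n$ for every $n$, over every number field, and for the whole unipotent fundamental group. On the refined Selmer scheme, its coefficients are rational linear combinations of values of single-variable $p$-adic multiple polylogarithms at $p$-integral rational points of $X$ of controlled height. The reason is that the rational points of $X$ are Zariski dense in the refined Selmer scheme. On the unrefined Selmer variety, the motivic form of the statement is false in depth twelve.
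\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{}
Let $K$ be a number field with ring of integers $R$, let $S$ be a finite set of primes of $R$, and put $X=\PP^1\setminus\{0,1,\infty\}$. Choose a rational prime $p$ lying below no member of $S$, and a prime $\pp$ above $p$. Kim's method \cite{Kim} locates the $S$-integral points among the $\pp$-adic ones by means of commuting squares
\[
\xymatrix{
X(R_S) \ar[r] \ar[d]_\ka & X(R_\pp) \ar[d]^\alpha \\
\Sel_n(S)(K_\pp) \ar[r]_-{h_n} & \Pi_n(K_\pp).
}
\]
Here $\Pi_n$ is the depth $n$ quotient of the unipotent fundamental group, and the Selmer variety $\Sel_n(S)$ is an affine space over $\QQ$. Each word $w$ of length at most $n$ in two letters $e_0,e_1$ defines a function $\Li_w$ on $\Pi_n$. Its pullback along $\alpha$ is the iterated Coleman integral $\Li^\pp_w(t)$ of the forms $dt/t$ and $dt/(t-1)$, a \emph{single-variable multiple polylogarithm}. Its pullback along $h_n$ is a polynomial with $\pp$-adic coefficients, and the problem is to say what these coefficients are.

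Dan-Cohen and Wewers \cite{DCW1} solved this problem for $K=\QQ$, $n=2$ and $p>\max S$. They showed that the one unknown coordinate of $h_2$ is bilinear. They then used Tate's computation of $K_2(\QQ)$ to recover it from a symmetry relation and from its values at the points $\ka(t)$, where $t$ is allowed to be integral only after inverting further primes.

\subsection{}
In higher depth, formulas have been found one case at a time. Depth four has been worked out for a few small sets $S$, first for the polylogarithmic quotient of $\Pi_n$ \cite{DCW2,CDC1}, then over some larger fields \cite{LL}, and recently for all of $\Pi_4$ over $\ZZ[1/2]$, $\ZZ[1/3]$ and $\ZZ[1/6]$ \cite{CDL}. The general algorithms of \cite{DC,CDC2,CDL} are shown there to halt under several conjectures. Brown \cite{Br2} proposed to eliminate the unknown coefficients by evaluating at integral points, assuming that there are enough of them.

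The strongest general result is due to Kupers, Rudenko and Sierra \cite{KRS}. They prove that every framed mixed Tate motive over $K$ is a combination of multiple polylogarithms in \emph{several} variables. This applies to the coefficients of $h_n$. However, it brings in lines with arbitrarily many punctures, and its statement controls neither their reduction at $p$ nor their height. Our aim is a formula which, like that of \cite{DCW1}, uses only $X$ and its $p$-integral points.

\subsection{}\label{results}
We have $\Sel_1(S)=(R_S^*\otimes\QQ)^2$, and in depth one $\ka(t)=(t,1-t)$. For $\qq\in S$, let $x_\qq,y_\qq$ be the $\qq$-adic valuations of the two components. The equations
\[
x_\qq\, y_\qq\,(x_\qq-y_\qq)=0 \qquad (\qq\in S)
\]
hold at every $\ka(t)$. They define the \emph{refined Selmer scheme} $\Sel_n^{\min}(S)\subset \Sel_n(S)$ of \cite{BeDo,BBK,BKL}. (The usual convention makes this scheme empty if $S$ omits a prime of norm $2$. We do not follow it.)

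Let $T(p,H)$ be the finite set of points $t\in X(K)$ of logarithmic Weil height at most $H$ such that $t$ and $1-t$ are units at all primes above $p$. In the next two theorems we assume that no prime above $p$ has norm $2$, since otherwise $X(R\otimes\ZZ_p)$ is empty. For $K=\QQ$ this means that $p$ is odd. We let $M$ be the largest of $p$ and the rational primes below $S$.

\subsection*{Theorem A}
\emph{There is a constant $C=C(K,n)$ with the following property. Put $T=T(p,C\log^3M)$. There are polynomials $\lambda_t$ on $\Sel_n(S)$ with rational coefficients, indexed by $t\in T$, such that
\[
\Li_w\circ\, h_n=\sum_{t\in T}\Li^\pp_w(t)\,\lambda_t \qquad\text{on } \Sel_n^{\min}(S)
\]
for every word $w$ of length at most $n$ and every $\pp\mid p$.}

\medskip
The $\lambda_t$ depend neither on $w$ nor on $\pp$. For $n=2$ nothing is lost by restricting to $\Sel^{\min}_n$, because no nonzero polynomial of degree two vanishes there.

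Theorem A is an interpolation formula, and it rests on the following density statement. The \emph{weight} of a polynomial is a weighted degree, defined in segment \ref{selmer}.

\subsection*{Theorem B}
\emph{With $T$ as above, let $S'\supset S$ be any finite set of primes such that $T\subset X(R_{S'})$. A polynomial of weight at most $n$ on $\Sel_n(S')$ which vanishes on $\ka(T)$ vanishes on $\Sel_n^{\min}(S)$.}

\medskip
Since $n$ is arbitrary, the Zariski closure of $\ka(X(K))$ in the ind-scheme $\bigcup_S\Sel_n(S)$ is exactly $\bigcup_S\Sel_n^{\min}(S)$.

It is natural to hope that the refinement could be dropped if we allowed polynomials in the values $\Li_w(t)$, rather than linear combinations. Motivically, this is not so. The coefficients of $h_n$ are the $\pp$-adic periods of canonical elements of the mixed Tate Hopf algebra $\Aa(S)$, which we call its \emph{motivic coefficients}. Theorem A comes from an identity between these and the motivic values $\Li_w^\uu(t)$.

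\subsection*{Theorem C}
\emph{Suppose $|S|\ge4$ and $n\ge12$. Then some motivic coefficient of $h_n$ on $\Sel_n(S)$ lies outside the $\QQ$-algebra generated by all $\Li^\uu_w(t)$ with $t\in X(K)$.}

\medskip
We can also say exactly when the points of $X$ account for the whole of $\Aa(S)$.

\subsection*{Theorem D}
\emph{The Hopf algebra $\Aa(S)$ is contained in the $\QQ$-span of the $\Li^\uu_w(t)$, $t\in X(K)$, if
\begin{enumerate}
\item $K$ is $\QQ$ or imaginary quadratic and $|S|\le1$, or
\item $K$ is real quadratic and $S=\emptyset$.
\end{enumerate}
In all other cases it is not contained even in the algebra which they generate.}

\medskip
For $\ZZ$, Brown \cite{Br1} shows that one tangential point suffices. For $\ZZ[1/2]$, $\ZZ[i,1/2]$, $\ZZ[\mu_3]$ and $\ZZ[\mu_3,1/3]$, Deligne \cite{Del} shows that roots of unity suffice. Theorem D covers, for instance, $\ZZ[1/\ell]$ for every prime $\ell$, although our points vary with the weight.

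\subsection{}
Here is an outline of the proof. Using the infinite places of $K$ to choose coordinates (\S\ref{arch}), we turn a polynomial vanishing on $\ka(T)$ into a relation
\[
\sum_j \varphi_j(t)\,P_j(t,1-t)=0 .
\]
The $\varphi_j$ are fixed real-analytic functions, and the $P_j$ are polynomials of degree at most $n$ on the group $K^*\times K^*$. We test this relation on solutions of $a_1+a_2=a_3$ in which each $a_\nu$ is a product of many factors. In \S\ref{count} we show that any few of these factors behave like independent random integers. This is enough, because a polynomial of degree $n$ is a sum of terms which see only $n$ factors at a time.

We have no bound on the coefficients of the $P_j$. In \S\ref{vanish} we get around this by a symmetry argument, pass to a limit, and reach a functional equation which has no nonzero solution. Theorems A and B follow in \S\ref{determine}, and Theorems C and D in \S\ref{examples}.

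The archimedean construction is that of Beilinson and Deligne \cite{BD}. The counting combines Vinogradov's bilinear method with Cauchy--Schwarz arguments in the style of Gowers and Green--Tao \cite{GT1}. Solutions of $a_1+a_2=a_3$ with many factors were counted earlier, over $\QQ$ and for other purposes, by Lagarias--Soundararajan \cite{LS} and Harper \cite{Har}.

The proof does not produce a value for $C$, and in depth two over $\QQ$ the heights in \cite{DCW1} are smaller than ours. We do not know whether $12$ is the least possible depth in Theorem C.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of the motivic Selmer scheme}

\subsection{}
We recall the following from Deligne--Goncharov \cite{DG}. The category of mixed Tate motives over $R_S$ has a canonical fiber functor $\omega$, with fundamental group $U_S\rtimes\Gm$. We write $\Aa(S)=\mathcal O(U_S)$, and $\uu_S$ for the graded Lie algebra of $U_S$, with signs chosen so that its degrees are positive. This Lie algebra is free. The degree $k$ part of its abelianization is dual to $\Ext^1(\QQ(0),\QQ(k))$, which is $R_S^*\otimes\QQ$ for $k=1$ and $K_{2k-1}(K)\otimes\QQ$ for $k\ge2$. For $S\subset S'$ the map $\uu_{S'}\to\uu_S$ is surjective.

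The graded Lie algebra of the unipotent fundamental group of $X$ at the tangential base point $\vec{01}$ is the free Lie algebra $\LL$ on $e_0,e_1$. The group $\Pi_n$ has Lie algebra $\LL/\LL_{>n}$, and $\Li_w$ is the coefficient of $w$ in a grouplike series. The action of $\uu_S$ on $\LL$ comes from mixed Tate motives over $\ZZ$. Hence it is compatible with change of $S$, and elements of degree one act trivially.

\subsection{}\label{selmer}
The scheme $\Sel_n(S)$ parametrizes $\Gm$-equivariant cocycles $c:U_S\to\Pi_n$. Equivalently, it parametrizes graded Lie algebra sections
\[
\uu_S\to(\LL/\LL_{>n})\rtimes\uu_S,\qquad \xi\mapsto(c(\xi),\xi).
\]
Its base change to $\QQ_p$ is Kim's Selmer variety; see \cite{Br2,BKL,Lud}. For $S\subset S'$ we have a closed immersion $\Sel_n(S)\subset\Sel_n(S')$.

Choose homogeneous free generators $\si$ of $\uu_S$. The values $c(\si)\in\LL_{\deg\si}$, for $\deg\si\le n$, are arbitrary and determine $c$. We give the coordinates of $c(\si)$ \emph{weight} $\deg\si$, and we let $\Ww_n(S)$ be the space of polynomials of weight at most $n$. The identity
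\[
c([\xi,\xi'])=\xi(c(\xi'))-\xi'(c(\xi))+[c(\xi),c(\xi')]
\]
shows that $c(\xi)$ has weight at most $\deg\xi$ for every homogeneous $\xi$. So $\Ww_n(S)$ is independent of the generators, also after extension of scalars, and $\Ww_n(S')$ restricts into $\Ww_n(S)$.

Let $H_w$ be the function $(\gamma,c)\mapsto\Li_w(c(\gamma))$ on $U_S\times\Sel_n(S)$. A cocycle $c$ twists the action of $\uu_S$ on $\QQ\langle e_0,e_1\rangle$, truncated above degree $n$, into $\si*a=c(\si)a+\si(a)$. For $\xi$ in the enveloping algebra of $\uu_S$, which is the graded dual of $\Aa(S)$, we have
\begin{equation}\label{orbit}
\langle\xi,H_w(\,\cdot\,,c)\rangle=\text{the coefficient of $w$ in }\xi*1 .
\end{equation}
In particular $H_w\in\Aa(S)\otimes\Ww_n(S)$. The motivic coefficients of $h_n$ are by definition the coefficients of the polynomials $H_w$.

\subsection{}\label{periods}
For $t\in X(R_S)$, the torsor of paths from $\vec{01}$ to $t$ has a unique $\Gm$-fixed point $\gamma_t$. The cocycle $\ka(t)=\ka_t$ is defined by $\gamma(\gamma_t)=\gamma_t\,\ka_t(\gamma)$, and
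\[
\Li_w^\uu(t)=H_w(\,\cdot\,,\ka_t)\in\Aa(S).
\]
Let $\eta_\pp\in U_S(K_\pp)$ be the element which carries the Hodge splitting of the weight filtration to the Frobenius splitting \cite{CU}. Its formation is compatible with change of $S$. The morphism $h_n$ compares the Hodge and Frobenius trivializations of a torsor, so $h_n(c)=c(\eta_\pp)$. Evaluation at $\eta_\pp$ therefore sends $H_w$ to $\Li_w\circ\,h_n$, and it sends $\Li^\uu_w(t)$ to $\Li_w^\pp(t)$. See \cite{DCW2,CDC1,LL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Archimedean coordinates}\label{arch}

\subsection{}
For each infinite place $v$, fix a corresponding embedding $K\to\CC$, written $t\mapsto t_v$. The comparison isomorphism identifies $\omega\otimes\CC$ with the complexified Betti realization at $v$. So $\omega\otimes\CC$ has two complex conjugations: $\iota$, which fixes $\omega$, and $\iota_v$, which fixes the Betti realization. Their composite is a linear tensor automorphism acting on $\QQ(1)$ by $-1$. Writing $\varepsilon$ for $-1\in\Gm$, we obtain
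\[
s_v=\iota_v\,\iota\,\varepsilon\in U_S(\CC),\qquad \log s_v=\sum_{k\ge1}\si_{v,k},\qquad \deg\si_{v,k}=k .
\]
These elements are compatible with change of $S$.

Consider an extension of $\QQ(0)$ by $\QQ(k)$ whose Hodge realization at $v$ has class $\zeta\in\CC/(2\pi i)^k\QQ$. Then $\si_{v,k}$ takes the value $\pm(\zeta-(-1)^k\bar\zeta)$ on it. So $\si_{v,k}$ induces a nonzero multiple of the regulator at $v$. Call $(v,k)$ \emph{admissible} if $k\ge2$, and $v$ is complex or $k$ is odd. By the theorems of Borel and Beilinson (see \cite{Bur,DG}), the regulators at the admissible pairs $(v,k)$ form a basis of the dual of $K_{2k-1}(K)\otimes\RR$.

The admissible $\si_{v,k}$, together with any basis in degree one, thus generate $\uu_S\otimes\CC$ freely. We obtain a decomposition
\begin{equation}\label{split}
\Sel_n(S)_\CC=(R_S^*\otimes\CC)^2\times E,\qquad E=\prod_{(v,k)\text{ admissible},\ k\le n}\LL_k\otimes\CC,
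\end{equation}
in which the second factor does not depend on $S$.

\subsection{Proposition}\label{indep}
\emph{Let $V=K\otimes\RR$, with norm $|x|=\max_v|x_v|$, and let $\Omega=\{t\in V:|t-\frac12|<\frac12\}$. There is a real-analytic map $\Omega\to E$ which sends each $t\in K\cap\Omega$ to the $E$-component of $\ka(t)$. Let $\varphi=(\varphi_1,\dots,\varphi_J):\Omega\to\CC^J$ consist of the pullbacks of the monomials on $E$ of weight at most $n$. If $Q:V^2\to\CC^J$ is a polynomial map of real vector spaces, and
\[
\varphi(t)\cdot Q(\log t,\log(1-t))=0
\]
on a nonempty open subset of $\Omega$, then $Q=0$.}

\begin{proof}
Fix $v$, and let $G=\sum_w\Li_w(t_v)\,w\in\Pi_n(\CC)$ be the generating series of the complex iterated integrals. Then $\gamma_tG$ is a Betti path, so it is fixed by $\iota_v$. The path $\gamma_t$ is fixed by $\iota$ and $\varepsilon$. Hence
\[
\ka_t(s_v)=G\cdot\iota_v(G)^{-1}=G\cdot(s_v\varepsilon)(\bar G)^{-1}.
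\]
In $\Pi_n\rtimes U_S$, the logarithm of $(\ka_t(s_v),s_v)$ is $(\sum_k\ka_t(\si_{v,k}),\log s_v)$. Write $\log G=\sum l_k$ with $l_k\in\LL_k\otimes\CC$. Since $s_v-1$ raises degrees, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{triang}
\ka_t(\si_{v,k})=l_k-(-1)^k\,\bar l_k+\big(\text{a polynomial in the $l_j,\bar l_j$ with $j<k$}\big),
\end{equation}
where the polynomial is independent of $t$ and $S$. This defines the map $\Omega\to E$. Note also that $l_1=\log(t_v)e_0+\log(1-t_v)e_1$.

The last assertion says that the image of an open subset of $\Omega$ in $(V^2\otimes_\RR\CC)\times E$ is Zariski dense. We may check this one place at a time. The holomorphic functions $\Li_w$ are linearly independent, since the monodromy of $G$ is Zariski dense in every depth. If $v$ is real, then $\bar G=G$, and the values of $G$ on an interval are dense in $\Pi_n$. If $v$ is complex, the products $\Li_w\overline{\Li_{w'}}$ are also independent, so the values of $(G,\bar G)$ on a disk are dense in $\Pi_n^2$. In both cases \eqref{triang} can be solved recursively for $l_k$ whenever $(v,k)$ is admissible. So the algebraic map from $\Pi_n$, respectively $\Pi_n^2$, to the factor at $v$ of our target is surjective.
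\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting solutions with many factors}\label{count}

\subsection{}\label{conv}
Let $r=[K:\QQ]$, let $\Nm$ denote the absolute value of the norm, and give $V$ the Haar measure for which $R$ has covolume one. In this section $M\to\infty$, and
\[
z=\exp(\log^2M),\qquad Y=\exp(\log^3M).
\]
A quantity is \emph{moderate} if it is $O(M^c)$ for some $c$, and \emph{negligible} if it is $O(M^{-c})$ for every $c$. Implied constants may depend on $K$ and on data which are declared to be fixed.

An element of $R$ is \emph{rough} if its norm has no prime factor $\ell\le z$. Put
\[
\rho=\prod_{\ell\le z}\ \prod_{\qq\mid\ell}(1-1/\Nm\qq).
\]
Then $\rho^{-1}$ is moderate. Let $B=\{\exp\theta:\theta\in V,\ |\theta|<1\}$, and let $\Rr$ be the set of rough elements of $R\cap YB$. We use two elementary bounds.
\begin{itemize}
\item[(D)] A nonzero $a\in R$ with $|a|\le Y^{O(1)}$ has a moderate number of divisors in $\Rr$.
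\item[(I)] A nonzero ideal $\dd$ contains $O(H^r/\Nm\dd)$ nonzero elements of size at most $H$. A coset of $\dd$ contains $O(1+H^r/\Nm\dd)$ such elements.
\end{itemize}
For (D), note that $a$ has $O(\log M)$ prime factors of norm greater than $z$, counted with multiplicity, and that an ideal has $O(1)$ generators in $YB$. For (I), distinct elements of $\dd$ are at distance at least $(\Nm\dd)^{1/r}$.

\subsection{Lemma}\label{sieve}
\emph{Fix a Euclidean space and a constant $c$. Let $\Lambda$ be a lattice with a fundamental domain of diameter at most $\epsilon$, and let $\Lambda'$ be a translate of $\Lambda$. For each prime $\ell\le z$, let $E_\ell\subset\Lambda'$ be a union of cosets of $\ell\Lambda$, of density $\delta_\ell\ge\max(1/c,1-c/\ell)$. Let $\phi$ be bounded by $c$, supported in the ball of radius $c$, and $L$-Lipschitz, where $L\ge1$ and $\epsilon L\le Y^{-1/3}$. Then
\[
\frac{\operatorname{covol}\Lambda}{\prod_\ell\delta_\ell}\sum_{x\in\bigcap E_\ell}\phi(x)-\int\phi
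\]
is negligible.}

\begin{proof}
We use the fundamental lemma of sieve theory \cite[Chapters 18--19]{Kou}. For $s\ge1$, it provides weights $\lambda_d^\pm\in[-1,1]$, supported on the divisors $d\le z^s$ of $\prod_{\ell\le z}\ell$, with two properties. First, $\sum_{d\mid N}\lambda_d^-\le1_{N=1}\le\sum_{d\mid N}\lambda_d^+$ for every divisor $N$ of that product. Second,
\[
\sum_d\lambda^\pm_d\prod_{\ell\mid d}(1-\delta_\ell)=\big(1+O_c(s^{-s/2})\big)\prod_{\ell\le z}\delta_\ell .
\]
Take $z^s=Y^{1/12}$. Then $s=\frac1{12}\log M$, and $s^{-s/2}$ is negligible.

We may assume $\phi\ge0$. The points which lie outside $E_\ell$ for all $\ell\mid d$ form a union of cosets of $d\Lambda$. The sum of $\phi$ over them, multiplied by $\operatorname{covol}\Lambda$, is $\prod_{\ell\mid d}(1-\delta_\ell)\int\phi+O(d\epsilon L)$. These errors add up to $O(Y^{-1/6})$, and $\prod\delta_\ell^{-1}$ is moderate.
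\end{proof}

Let $\nu_M$ be the measure which gives each element of $\Rr$ mass $(\rho Y^r)^{-1}$. We also regard it as a measure on $B$, through $m\mapsto m/Y$. By the lemma it converges weakly to Haar measure on $B$. In particular $|\Rr|\asymp\rho Y^r$.

\subsection{}\label{fourier}
Fix $k\ge2$ and real functions $\psi_1,\dots,\psi_k\in C_c^\infty(B)$, and put $Z=Y^k$. Let $\Psi(x)\,dx$ be the image of $\prod\psi_i(x_i)\,dx_i$ under multiplication. The function $\Psi$ is smooth with compact support. Define functions on $R$ by
\[
f(a)=\rho^{-k}\sum_{\substack{m_1\cdots m_k=a\\ m_i\in\Rr}}\ \prod_i\psi_i(m_i/Y),
\qquad
f^\sharp(a)=\rho^{-1}\,\Psi(a/Z)\,1_{a\text{ rough}} .
\]
Both are supported on $|a|\ll Z$, and by (D) both are moderate.

\subsection*{Lemma}
\emph{Uniformly in the additive character $\chi$ of $R$, the sum $Z^{-r}\sum_a(f-f^\sharp)(a)\chi(a)$ is negligible.}

\begin{proof}
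Write $\chi=\exp(2\pi i\alpha)$ with $\alpha:V\to\RR$ linear, and let $\omega_1,\dots,\omega_r$ be a basis of $R$. Let $\|\cdot\|$ be the distance to the nearest integer, and put $Q=Y^{1/4}$. Call $\chi$ \emph{major} if there is an integer $1\le q\le Q$ with $\|q\alpha(\omega_i)\|\le Q/Z$ for all $i$.

Suppose $\chi$ is major. Then $\chi(a)=\chi_0(a)\chi_\infty(a/Z)$, where $\chi_0$ is a character of $R/q$ and $\chi_\infty$ is $O(Q)$-Lipschitz. Let $\upsilon$ be the uniform probability measure on those classes modulo $q$ which are prime to every $\ell\le z$ dividing $q$. We apply Lemma \ref{sieve} on each class, and in the case of $f$ to each variable $m_i$ in turn. Up to negligible errors, the sums for $f$ and $f^\sharp$ become
\[
\int\chi_0\,d\upsilon^{*k}\int\Psi\chi_\infty\qquad\text{and}\qquad\int\chi_0\,d\upsilon\int\Psi\chi_\infty,
\]
where $*$ is multiplicative convolution. In total variation, $\upsilon$ is within $O(z^{-1}\log Y)$ of the uniform measure on the group $(R/q)^*$. Hence so is $\upsilon^{*k}$, which settles this case.

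Suppose now that $\chi$ is not major. We show that each of the two sums is negligible.

In $f^\sharp$, replace $1_{a\text{ rough}}$ by its majorant $\sum_{d\mid \Nm a}\lambda_d^+$. By the proof of Lemma \ref{sieve}, the resulting error is negligible. For each $d\le Y^{1/12}$ there is an $i$ with $|1-\chi(d\omega_i)|\gg Q/Z$. Translating by $d\omega_i$ shows that the sum of $\Psi(a/Z)\chi(a)$ over a class modulo $d$ is $O((d/Q)(Z/d)^r)$. Summing over the classes and over $d$, and dividing by $\rho Z^r$, we get $O(\rho^{-1}Y^{1/6}/Q)$, which is negligible.

The sum for $f$ is a bilinear form with moderate coefficients in $m_1$ and $m_2\cdots m_k$. Put $Z'=Z/Y\ge Y$. We apply Cauchy--Schwarz in the second variable and sum the resulting geometric series. This gives
\[
\Big|Z^{-r}\sum_a f(a)\chi(a)\Big|^2\le M^{O(1)}\,Y^{-r}\sum_{|m|\ll Y}\ \prod_i\min\Big(1,\frac1{Z'\|\alpha(m\omega_i)\|}\Big).
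\]
Suppose the left side is at least $M^{-c}$. Then, for some $\delta=M^{-O_c(1)}$, at least $\delta Y^r$ values of $m$ satisfy $\|\alpha(m\omega_i)\|\le1/(\delta Z')$ for all $i$. Some coset of $\ZZ$ in $R$ contains $\gg\delta Y$ of them. Taking differences, we find $\gg\delta Y$ positive integers $j\ll Y$ with $\|j\alpha(\omega_i)\|\le2/(\delta Z')$ for all $i$.

Vinogradov's lemma \cite[Lemma 3.2]{GT2} says the following. If $0<\delta<1/2$, and $j\beta$ lies in an interval of $\RR/\ZZ$ of length $\epsilon\le\delta/2$ for $\delta N$ values of $j\le N$, then $\|q\beta\|\ll\epsilon\delta^{-O(1)}/N$ for some $1\le q\ll\delta^{-O(1)}$. It gives us moderate integers $q_i$ for which $Z\|q_i\alpha(\omega_i)\|$ is moderate. For large $M$, their product shows that $\chi$ is major, a contradiction.
\end{proof}

\subsection{}\label{good}
Triples of elements of $K^*$ are multiplied componentwise. A triple $a$ is a \emph{solution} if $a_1+a_2=a_3$. Fix a constant $C_0$. A triple $g$ of nonzero elements of $R$ is \emph{good} if
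\begin{itemize}
\item its entries are pairwise coprime and positive at the real places,
\item every prime of norm $2$ divides $g_1g_2g_3$, and
\item $|g_\nu|\le M^{C_0}$ and $|g_\nu/g_{\nu'}|\le C_0$ for all $\nu,\nu'$.
\end{itemize}
For a good triple $g$ we put
\[
\delta_\qq=\begin{cases}(1-1/\Nm\qq)^2&\text{if }\qq\mid g_1g_2g_3,\\(1-1/\Nm\qq)(1-2/\Nm\qq)&\text{otherwise,}\end{cases}
\qquad
\Ss(g)=\rho^{-3}\prod_{\ell\le z}\ \prod_{\qq\mid\ell}\delta_\qq .
\]
Every $\delta_\qq$ is at least $2/9$, and $\Ss(g)^{\pm1}$ are moderate.

A \emph{test function} on $B^{3k}$ is a product $\psi(\bx)=\prod_{i=1}^k\prod_{\nu=1}^3\psi_{i,\nu}(x_{i,\nu})$ of real functions in $C_c^\infty(B)$. For each $\nu$, segment \ref{fourier} attaches to the $\psi_{i,\nu}$ three functions $\Psi_\nu,f_\nu,f_\nu^\sharp$. For a triple $A$ of nonzero elements of $R$, put
\begin{align*}
\Nn_\psi(A)&=\Nm(A_3)\,Z^{-2r}\sum_{A_1a_1+A_2a_2=A_3a_3}f_1(a_1)f_2(a_2)f_3(a_3),\\
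\Jj_\psi(A)&=\int_{V^2}\Psi_1(x_1)\,\Psi_2(x_2)\,\Psi_3\Big(\frac{A_1x_1+A_2x_2}{A_3}\Big)\,dx_1\,dx_2 .
\end{align*}

\subsection{Proposition}\label{main-count}
\emph{Fix $j\ge0$, $k>\max(j,1)$ and a test function $\psi$ on $B^{3k}$. Let $g$ be good, let $\bm_1,\dots,\bm_j$ be independent uniformly distributed elements of $\Rr^3$, and put $A=g\bm_1\cdots\bm_j$. Then, uniformly in $g$,
\[
\EE\,\big|\Ss(g)^{-1}\Nn_\psi(A)-\Jj_\psi(A)\big|
\]
is negligible.}

\medskip
The proof occupies the rest of this section. The ratios $A_\nu/A_{\nu'}$ are bounded, and $|A_\nu|\le H:=M^{C_0}(3Y)^j$. Since $k>j$, we have $Z/H\ge M^{-O(1)}Y$. Let $\Lambda_A\subset R^3$ be the module of solutions of $A_1a_1+A_2a_2=A_3a_3$. Its projection to the first two coordinates is injective. The image contains $(A_3R)^2$ and has index $\Nm(A_3)/\Nm(A_1,A_2,A_3)$ in $R^2$.

\subsubsection{Common factors}
By the last remark and (I), we have $|\Nn_\psi(A)|\le M^{O(1)}\Nm(A_1,A_2,A_3)$. Also $\Jj_\psi(A)=O(1)$. For large $M$ the entries of $g$ are prime to all rough elements. So a nontrivial common divisor of two entries of $A$ has norm greater than $z$, and it divides the corresponding entries of $\bm_1\cdots\bm_j$. These entries are independent, and by (D) and (I) each is divisible by a given ideal $\dd$ with probability at most $M^{O(1)}/\Nm\dd$. The triples $A$ which are not pairwise coprime therefore contribute at most
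\[
M^{O(1)}\sum_{\Nm\dd>z}\big(\Nm\dd^{-2}+\Nm\dd\cdot\Nm\dd^{-3}\big)
\]
to the expectation, and this is negligible.

\subsubsection{The main term}
Suppose $A$ is pairwise coprime, and replace each $f_\nu$ by $f_\nu^\sharp$. The reduction of $\Lambda_A$ modulo a prime $\qq$ is the plane defined by the same equation. If $\qq$ lies above a prime $\ell\le z$, the proportion of points of this plane with three nonzero coordinates is $\delta_\qq$. We apply Lemma \ref{sieve} to the image of $Z^{-1}\Lambda_A$ in $V^2$, which has covolume $\Nm(A_3)Z^{-2r}$, with $\epsilon\ll H/Z$ and $L=O(1)$. It shows that the modified sum is $\Ss(g)\Jj_\psi(A)$, up to a negligible error.

\subsubsection{The error term}
It remains to treat three sums $\Nn'(A)$ of the same shape as $\Nn_\psi(A)$. In each, one of the functions is $F=f_\nu-f^\sharp_\nu$, and the other two are moderate and supported on $|a|\ll Z$. By symmetry we may take $\nu=1$.

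Let $v,v'$ be uniformly distributed among the elements of $R$ of size at most $Z/H$. The vector
\[
(A_3v+A_2v',\,-A_1v',\,A_1v)
\]
lies in $\Lambda_A$. Translate the variable of summation by it and average over $v,v'$. The second function now depends only on $v'$ and the third only on $v$, so two applications of Cauchy--Schwarz remove them. If $A$ is pairwise coprime, then $O(Z^r/\Nm A_3)$ points of $\Lambda_A$ of size $O(Z)$ have a given first coordinate. H\"older's inequality now gives
\[
|\Nn'(A)|^4\le M^{O(1)}Z^{-r}\sum_{a\in R}\EE_{b,b'}\,F(a)F(a+b)F(a+b')F(a+b+b').
\]
Here $b=A_3(v_1-v_0)$ and $b'=A_2(v_1'-v_0')$, for independent copies $v_0,v_1,v_0',v_1'$ of $v$.

The right side is an average of squares, whether or not $A$ is pairwise coprime. So we may average it over all $A$. Then $b$ and $b'$ are independent and of size $O(Z)$. Each vanishes with negligible probability, and we discard these cases. By (D), each takes a given nonzero value with probability at most $M^{O(1)}Y^{-jr}(H/Z)^r=M^{O(1)}Z^{-r}$. In terms of $a'=a+b+b'$, what remains is therefore
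\[
M^{O(1)}Z^{-3r}\sum_{a'}F(a')\sum_{b,b'}F(a'-b-b')\,G_{a'}(b)\,G'_{a'}(b'),
\]
for moderate functions $G_{a'},G'_{a'}$ supported on elements of size $O(Z)$. By Parseval's identity, the inner sum is at most $\|\widehat F\|_\infty\|G_{a'}\|_2\|G'_{a'}\|_2$. By Lemma \ref{fourier}, this is a negligible multiple of $Z^{2r}$. There are $O(Z^r)$ values of $a'$, so the proposition follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials which vanish on the solutions}\label{vanish}

\subsection{}\label{feq}
We first dispose of the functional equation which will appear in the limit. Let $\Bb$ be the open unit ball of $V^3$ for the maximum norm, and fix $s_0\in V^3$. For $\theta\in\Bb^u$, put $s=s_0+\theta_1+\dots+\theta_u=(s_1,s_2,s_3)$ and $t(\theta)=\exp(s_1-s_3)$. Let $\mathcal H\subset\Bb^u$ be the manifold defined by
\[
\exp s_1+\exp s_2=\exp s_3,\qquad t(\theta)\in\Omega .
\]
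Its projection to any proper subset of the factors is a submersion. So a measurable function of fewer than $u$ of the $\theta_i$, defined almost everywhere, is also defined almost everywhere on $\mathcal H$.

\subsection*{Lemma}
\emph{Suppose $u>6n+2|s_0|+4$. Let $b:\Bb^u\to\CC^J$ be a finite sum of bounded measurable functions, each depending on at most $n$ of the $\theta_i$. If $\varphi(t(\theta))\cdot b(\theta)=0$ almost everywhere on $\mathcal H$, then $b=0$ almost everywhere on $\Bb^u$.}

\begin{proof}
Translations by the subspace $\{\sum\theta_i=0\}$ preserve $s$. This subspace surjects onto any $n$ of the factors. So convolution along it with a smooth bump function makes every summand of $b$ smooth, and preserves the hypothesis on a slightly smaller domain. These convolutions converge to $b$ locally in $L^1$. We may therefore assume that the summands are smooth on $\Bb'^u$, where $\Bb'\subset\Bb$ is a concentric ball of radius at least $1/2$.

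Suppose $b\ne0$. Consider the operators $\partial_{i,a}-\partial_{i',a}$, where $\partial_{i,a}$ differentiates in the variable $\theta_i$ in the direction $a\in V^3$. They preserve the hypotheses. A product of $n+1$ of them, taken on disjoint pairs $\{i,i'\}$, kills $b$. Choose a longest product on disjoint pairs which does not kill $b$. Let $b'$ be the result, and let $I$ be the set of indices used, so that $|I|\le2n$.

Fix the $\theta_i$ with $i\in I$ in such a way that $b'$ remains nonzero as a function of the other variables. By maximality, $b'$ is killed by $\partial_{i,a}-\partial_{i',a}$ for all $i,i'\notin I$. Hence $b'=Q(\sum_{i\notin I}\theta_i)$ for a smooth function $Q\neq0$ on $(u-|I|)\Bb'$. Differentiating in $n+1$ distinct variables kills $b'$, so $Q$ is a polynomial.

By the lower bound on $u$, the remaining variables can be chosen to give $s$ any value with $|s|\le2$. Taking $s=(\log t+y,\log(1-t)+y,y)$, we get
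\[
\varphi(t)\cdot Q\Big((\log t+y,\ \log(1-t)+y,\ y)-s_0-\sum_{i\in I}\theta_i\Big)=0
\]
for all $t$ near $1/2$ and all $y\in V$ with $|y|<1$. Proposition \ref{indep}, applied for each $y$, gives $Q=0$. This is a contradiction.
\end{proof}

\subsection{}\label{key}
For a function $P$ on $(K^*)^3$, write $\Delta_\bm P(g)=P(g\bm)-P(g)$. We say that $P$ has \emph{degree at most $n$} if all its $(n+1)$-fold differences vanish. Given triples $\bm_i$ and a set $I$ of indices, write $\bm_I=\prod_{i\in I}\bm_i$ and $\Delta_{\bm,I}=\prod_{i\in I}\Delta_{\bm_i}$. If $P$ has degree at most $n$, then
\begin{equation}\label{newton}
P(g\bm_{I'})=\sum_{I\subset I',\ |I|\le n}\Delta_{\bm,I}P(g).
\end{equation}

\subsection*{Proposition}
\emph{Given $K$, $n$ and $C_0$, there are $C$ and $M_0$ with the following property. Let $M\ge M_0$, and let $p\le M$ be prime. Let $P:(K^*)^3\to\CC^J$ have degree at most $n$, and suppose that
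\begin{equation}\label{hyp}
\varphi(a_1/a_3)\cdot P(a)=0
\end{equation}
for every solution $a$ with $a_1/a_3\in\Omega\cap T(p,C\log^3M)$. Then $P(g)=0$ for every good triple $g$ whose entries are prime to $p$.}

\medskip
The proof occupies the rest of this section. Fix an integer $u$ so large that Lemma \ref{feq} applies to each of $u-n,\dots,u$ whenever $|s_0|\le\log C_0+2n+\pi$. In particular $u>4n+1$.

We use \eqref{hyp} only for solutions $a$ which are the product of $g$ and at most $n+u$ elements of $\Rr^3$. Their entries are prime to $p$, since $p\le z$, and the height of $a_1/a_3$ is $O(\log Y)$. We choose $C$ so that all these points $a_1/a_3$ lie in $T(p,C\log^3M)$.

If the proposition fails, there is a sequence $M\to\infty$, with data $p,P,g$ depending on $M$, for which \eqref{hyp} holds and $P(g)\ne0$. For each $k$, fix a countable family of test functions whose span is dense in $C_c(B^{3k})$, for uniform convergence with supports in a fixed compact set. In the rest of the proof $\|\cdot\|$ is a norm on $\CC^J$.

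\subsubsection{Choice of a base point}
Let $\bn_1,\dots,\bn_u$ be independent and uniformly distributed in $\Rr^3$. We claim that there is a triple $g'$, the product of $g$ and at most $n$ elements of $\Rr^3$, with the following properties as $M\to\infty$.
\begin{enumerate}
\item[(a)] $P(g')\ne0$.
\item[(b)] For $|I|\le n$, the probability that $\|\Delta_{\bn,I}P(g')\|>2^{4n}\|P(g')\|$ tends to zero.
\item[(c)] For $|I|\le n$, for $u-2n\le k\le u$, and for each test function $\psi$ on $B^{3k}$ in our family,
\[
\EE\,\big|\Ss(g)^{-1}\Nn_\psi(g'\bn_I)-\Jj_\psi(g'\bn_I)\big|\to0 .
\]
\end{enumerate}

To see this, fix $L$ and take independent uniformly distributed elements $\bm_1,\dots,\bm_{L+u}$ of $\Rr^3$, of which the last $u$ are the $\bn_i$. Choose a set $I$ of at most $n$ indices which maximizes $\|P(g\bm_I)\|$, breaking ties uniformly at random. By symmetry, any given index belongs to $I$ with probability at most $n/L$. So with probability at least $1-nu/L$, the maximum is attained by a subset of $\{1,\dots,L\}$. Call this event $\mathcal E$.

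By Markov's inequality, for at least half of the choices of $\bm_1,\dots,\bm_L$ the conditional probability of $\mathcal E$ is at least $1-2nu/L$. Next consider the expectations in (c), for the first $L$ test functions and for all candidates $g'=g\bm_{I_0}$ with $I_0\subset\{1,\dots,L\}$ and $|I_0|\le n$. Proposition \ref{main-count} applies to them, since $j\le2n<k$. It shows that they are all at most $1/L$, except for a proportion $o(1)$ of the choices of $\bm_1,\dots,\bm_L$.

For large $M$, fix a choice with both properties, and let $g'$ be a candidate which maximizes $\|P(g')\|$. Then (a) holds, because $g$ is a candidate. On the event $\mathcal E$, each term on the right of \eqref{newton} has norm at most $2^n\|P(g')\|$. Hence $\|P(g'\bn_I)\|\le2^{3n}\|P(g')\|$ for $|I|\le n$, and so $\|\Delta_{\bn,I}P(g')\|\le2^{4n}\|P(g')\|$. Letting $L$ tend to infinity slowly with $M$ proves the claim.

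\subsubsection{Passage to the limit}
Rescale $P$ so that $\|P(g')\|=1$. For $0\le i\le n$, define a function on $\Rr^{3i}$ by
\[
\beta_i(\bn_1,\dots,\bn_i)=\Delta_{\bn_1}\cdots\Delta_{\bn_i}P(g')
\]
when the right side has norm at most $2^{4n}$. Otherwise call the tuple \emph{exceptional} and put $\beta_i=0$. After passing to a subsequence, we may assume that
\[
(g'_1/g'_3,\ g'_2/g'_3,\ 1)\to\exp s_0=:(\alpha_1,\alpha_2,1),\qquad |s_0|\le\log C_0+2n+\pi,
\]
and that each measure $\beta_i\,\nu_M^{\otimes3i}$ converges weakly. Since $\beta_i$ is bounded and $\nu_M$ tends to Haar measure, the limit has a bounded measurable density $b_i$ on $B^{3i}$. In particular, $b_0$ is a vector of norm one.

Fix $u'$ with $u-n\le u'\le u$. Let $\mu_M$ be the restriction of
\[
\Ss(g)^{-1}\Nm(g_3')\,Y^{u'r}\,\nu_M^{\otimes3u'}
\]
to the tuples for which $g'\bn_1\cdots\bn_{u'}$ is a solution. Let $\mu$ be the measure
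\[
\delta\Big(\alpha_1\prod_ix_{i,1}+\alpha_2\prod_ix_{i,2}-\prod_ix_{i,3}\Big)\,d\bx
\]
on $B^{3u'}$, where $\delta$ is the Dirac distribution on $V$. It has a smooth positive density on the manifold where the argument of $\delta$ vanishes.

Let $I\subset\{1,\dots,u'\}$ have at most $n$ elements, and let $\beta$ be a function of $(\bn_i)_{i\in I}$, bounded uniformly in $M$. Let $\psi'$ be a test function in the variables indexed by $I$, and let $\psi$ be one from our family in the remaining variables. Summing first over the remaining variables and using (c), we obtain
\begin{equation}\label{marginal}
\int\beta\,\psi'\psi\,d\mu_M=\int\beta\,\psi'\ \frac{\Jj_\psi(g'\bn_I)}{\prod_{i\in I}\Nm(x_{i,3})}\ d\nu_M^{\otimes3|I|}+o(1),
\end{equation}
where $\bx_i=\bn_i/Y$. The fraction is a continuous function of $(\bx_i)_{i\in I}$. It converges uniformly to the density of the projection of $\psi\mu$ to these variables.

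We apply \eqref{marginal} three times. With $\beta=1$, it shows that $\mu_M\to\mu$ when tested against continuous functions of compact support. With $\beta$ the indicator function of the exceptional tuples, it shows by (b) that the part of $\mu_M$ on which $(\bn_i)_{i\in I}$ is exceptional tends to zero. With $\beta=\beta_{|I|}$, it shows that
\[
\Big(\sum_{|I|\le n}\beta_{|I|}\big((\bn_i)_{i\in I}\big)\Big)\mu_M\to b\,\mu,
\qquad\text{where}\quad b(\bx)=\sum_{|I|\le n}b_{|I|}\big((\bx_i)_{i\in I}\big).
\]

\subsubsection{Conclusion}
If no subtuple is exceptional, then by \eqref{newton} the sum on the left is $P(a)$, where $a=g'\bn_1\cdots\bn_{u'}$. As a function of $\bx$, the point $a_1/a_3$ converges uniformly to $t(\bx)=\alpha_1\prod_ix_{i,1}/x_{i,3}$. So \eqref{hyp} implies that $\varphi(t(\bx))\cdot b(\bx)=0$ for $\mu$-almost every $\bx$ with $t(\bx)\in\Omega$. In the coordinates $\theta_i=\log\bx_i$, this is the hypothesis of Lemma \ref{feq}. Therefore $b=0$ almost everywhere on $B^{3u'}$.

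Let $\bar b_i$ be the mean of $b_i$ over $B^{3i}$. Taking the mean of $b$ gives
\[
\sum_{i=0}^n\binom{u'}{i}\,\bar b_i=0 .
\]
The left side is a polynomial in $u'$ of degree at most $n$, and it vanishes at $n+1$ values. So it also vanishes at $u'=0$, where it equals $b_0$. But $\|b_0\|=1$. This proves the proposition. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Density and determination of coefficients}\label{determine}

\subsection{Proof of Theorem B}
Below we find a constant $C_0=C_0(K,n)$, and we take $C$ and $M_0$ from Proposition \ref{key}. The argument uses only that $M$ bounds $p$ and the primes below $S$. So we may assume $M\ge M_0$, at the cost of enlarging $C$ afterwards.

Let $\Phi\in\Ww_n(S')$ vanish on $\ka(T)$. Using \eqref{split}, expand $\Phi$ in the monomials on $E$. Its coefficients are polynomials $P_1,\dots,P_J$ of degree at most $n$ on $(R_{S'}^*\otimes\CC)^2$. Extend them to $(K^*\otimes\CC)^2$ by a linear retraction, and put
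\[
P(a)=\big(P_j(a_1/a_3,\,a_2/a_3)\big)_{j\le J}.
\]
If $a$ is a solution with $t=a_1/a_3\in\Omega\cap T$, then $\varphi(t)\cdot P(a)=\Phi(\ka(t))=0$. By Proposition \ref{key}, $P$ vanishes on all good triples prime to $p$. We must deduce that the $P_j$ vanish on $\Sel_1^{\min}(S)$.

For each prime $\qq$, let $\varpi_\qq$ be the square of a generator of $\qq^h$, where $h$ is the class number. The scheme $\Sel_1^{\min}(S)$ is a union of linear spaces, one for each way of assigning to every $\qq\in S$ one of the three slots of a triple. Such a space is spanned by the images of the triples of units, and of the triples which have $\varpi_\qq$ in the slot of $\qq$ and $1$ elsewhere. A monomial of degree at most $n$ involves at most $n$ primes. So it suffices to treat the subspace spanned by the units and by the primes in a subset $S_1\subset S$ with $|S_1|\le n$.

Add to $S_1$ all primes of norm $2$, assigning slots arbitrarily to the new ones. By hypothesis they do not divide $p$. Add also three further \emph{auxiliary} primes of norm $O_{K,n}(1)$ which do not divide $p$, one for each slot. We now list triples $\gamma_1,\dots,\gamma_m$ whose images span the enlarged space.
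\begin{itemize}
\item For each fundamental unit and each slot, take the triple with the square of the unit in that slot and $1$ elsewhere.
\item For each auxiliary prime $\qq$, take the triple with $\varpi_\qq$ in its slot and $1$ elsewhere.
\item For each other $\qq\in S_1$, put $\varpi_\qq$ in its slot. Fill each of the other two slots with a power of the auxiliary element of that slot whose norm is comparable to $\Nm\varpi_\qq$. Then multiply the entries by squares of units so that all their archimedean absolute values are comparable. Dirichlet's unit theorem makes this possible.
\end{itemize}
We have $m=O_{K,n}(1)$. The entries of each $\gamma_i$ have size $M^{O_{K,n}(1)}$, and their ratios are $O_{K,n}(1)$. So for a suitable $C_0(K,n)$, all the triples
\[
\gamma_1^{k_1}\cdots\gamma_m^{k_m},\qquad 1\le k_i\le n+1,
\]
are good and prime to $p$. The value of $P$ at such a triple is a polynomial of degree at most $n$ in $(k_1,\dots,k_m)$. It vanishes on $\{1,\dots,n+1\}^m$, hence identically. So the $P_j$ vanish on the span of the images of the $\gamma_i$. \qed

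\subsection{Proof of Theorem A}
Choose $S'\supset S$ with $T\subset X(R_{S'})$, containing no prime above $p$. By Theorem B, restriction from $\Ww_n(S')$ to the reduced scheme $\Sel_n^{\min}(S)$ factors through the evaluation map $\Ww_n(S')\to\QQ^T$. Extend the resulting linear map from the image of evaluation to all of $\QQ^T$. The images of the standard basis vectors lift to polynomials $\lambda_t\in\Ww_n(S)$ such that
\begin{equation}\label{interp}
\Phi=\sum_{t\in T}\Phi(\ka(t))\,\lambda_t\qquad\text{on }\Sel_n^{\min}(S),\quad\text{for all }\Phi\in\Ww_n(S').
\end{equation}
As $\Phi$ runs through the monomials, \eqref{interp} is a finite system of linear equations over $\QQ$ for the $\lambda_t$, and any solution will do.

Now tensor with $\Aa(S')$ and take $\Phi=H_w$. We obtain the motivic identity
\begin{equation}\label{motivic}
H_w=\sum_{t\in T}\Li_w^\uu(t)\otimes\lambda_t\qquad\text{on }\Sel_n^{\min}(S).
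\end{equation}
Evaluating at $\eta_\pp$, as in segment \ref{periods}, gives the theorem. \qed

\medskip
Since \eqref{motivic} is motivic, the same formula holds at every other prime outside $S'$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counterexample and an application}\label{examples}

\subsection{}\label{obs}
An element $\xi\in\uu_{S'}$ is a derivation $\Aa(S')\to\QQ$ at the augmentation. By \eqref{orbit}, it sends $\Li^\uu_w(t)$ to the coefficient of $w$ in $\ka_t(\xi)$. So if $\ka_t(\xi)=0$ for all $t\in X(R_{S'})$, then $\xi$ kills the algebra generated by the corresponding $\Li_w^\uu(t)$. We use this twice.

\subsection{Proof of Theorem C}
By Witt's formula, the parts of $\LL_{12}$ of bidegrees $(6,6)$ and $(7,5)$ have dimensions $75$ and $66$. So $\LL_{12}$ contains a nonzero $\mathrm{SL}_2$-invariant $\Theta$. As a Lie polynomial in two variables, it satisfies $\Theta(a,b)=\det(a,b)^6\,\Theta$ for $a,b\in\LL_1$.

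Consider the functions $\det(\sum\alpha_ia_i,\sum\beta_ia_i)^6$ of $(a_1,\dots,a_4)\in\LL_1^4$, for $\alpha,\beta\in\QQ^4$. They span a nonzero $\mathrm{GL}_4$-stable subspace of the space of forms of degree six in the Pl\"ucker coordinates $\det(a_i,a_j)$. The latter space is an irreducible representation, so they span all of it. Hence there is a Lie polynomial $\Xi$ of degree $12$ in four variables such that
\[
\Xi(a_1,a_2,a_3,a_4)=\prod_{i<j}\det(a_i,a_j)\cdot\Theta\qquad(a_i\in\LL_1).
\]

Take distinct primes $\qq_1,\dots,\qq_4\in S$. For any $S'\supset S$, their valuations are elements $\tau_1,\dots,\tau_4$ of degree one in $\uu_{S'}$. Put $\xi=\Xi(\tau_1,\dots,\tau_4)$. The $\tau_i$ act trivially on $\LL$, so every cocycle $c$ satisfies
\[
c(\xi)=\prod_{i<j}(x_{\qq_i}y_{\qq_j}-x_{\qq_j}y_{\qq_i})\cdot\Theta .
\]
This polynomial is nonzero on $\Sel_n(S)$. By \eqref{orbit}, some motivic coefficient of $h_n$ is not killed by $\xi$.

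On the other hand, for $c=\ka_t$ the four vectors $(x_{\qq_i},y_{\qq_i})$ lie on three lines through the origin. Two of them are then proportional, so $\ka_t(\xi)=0$. Since $S'$ is arbitrary, segment \ref{obs} completes the proof. \qed

\subsection{Proof of Theorem D}
Let $K$ have $r_1$ real and $r_2$ complex places, and let $d_k$ be the number of generators of $\uu_S$ of degree $k$. We have $d_1=r_1+r_2-1+|S|$. For $k\geq 2$, we have $d_k=r_2$ if $k$ is even and $d_k=r_1+r_2$ if $k$ is odd. Hence
\[
\sum_kd_k2^{-k}=\frac{2r_1}3+r_2+\frac{|S|-1}2 .
\]
This is at most $1$ exactly in cases (1) and (2).

\subsubsection{}
Suppose we are in one of these cases. By Lazard's elimination theorem \cite[Chapter 0]{Reu}, the elements $z_k=(\ad e_0)^{k-1}e_1$, for $k\ge1$, freely generate a subalgebra of $\LL$. Eliminating the $z_{2j}$ from this subalgebra shows that $z_1$, the $z_{2j+1}$ and the $[z_{2j},z_1]$, for $j\ge1$, are also free. Use the first family in case (1), where all $d_k\le1$, and the second in case (2). We obtain an injective graded homomorphism $\phi:\uu_S\to\LL$ which maps the degree one part into $\QQ e_1$. It is injective on enveloping algebras as well.

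For $y\in\QQ$, let $c_y$ be the cocycle with $c_y(\si)=y\,\phi(\si)$ on the generators. All its coordinates $x_\qq$ vanish, so it lies in $\Sel_n^{\min}(S)$. Let $\xi\ne0$ be an element of degree $n$ in the enveloping algebra of $\uu_S$. Let $\xi'$ be the part of $\xi$ consisting of the longest words in the generators. For the action twisted by $c_y$, the element $\xi*1$ is a polynomial in $y$ with leading coefficient $\phi(\xi')\ne0$.

By \eqref{orbit} and duality, the elements $H_w(\,\cdot\,,c_y)$, for $w$ of length $n$ and $y\in\QQ$, span the degree $n$ part of $\Aa(S)$. By \eqref{motivic}, for any odd $p$ not below $S$, each of them is a rational linear combination of the $\Li_w^\uu(t)$.

\subsubsection{}
Suppose instead that $\sum d_k2^{-k}>1$. The same inequality holds for some finite set of generators. Let $\uu'$ be the subalgebra which they generate. The Hilbert series of its enveloping algebra is $\prod_k(1-x^k)^{-\dim\uu'_k}$, and it has radius of convergence less than $1/2$. So $\limsup_k(\dim\uu'_k)^{1/k}>2$.

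For $\xi\in\uu'_k$, the map $c\mapsto c(\xi)$ is a polynomial of degree at most $k$ in a fixed number of variables, with values in $\LL_k$. Such maps form a space of dimension at most $2^k(k+1)^{O(1)}$. So there is a homogeneous $\xi\ne0$ in $\uu_S$ on which every cocycle vanishes. Choose $a\in\Aa(S)$ with $\xi(a)\ne0$.

For any $S'\supset S$, freeness gives a graded section $\jmath:\uu_S\to\uu_{S'}$. For $t\in X(R_{S'})$, the composite $\ka_t\circ\jmath$ is a cocycle on $\uu_S$, so $\ka_t(\jmath\xi)=0$. But $(\jmath\xi)(a)=\xi(a)\ne0$. By segment \ref{obs}, $a$ is not a polynomial in the $\Li^\uu_w(t)$. \qed

\begin{thebibliography}{DCW2}

\bibitem[BBK]{BBK}
A.~J. Best, L.~A. Betts, T.~Kumpitsch, M.~L\"udtke, A.~W. McAndrew, L.~Qian, E.~Studnia, and Y.~Xu.
Refined Selmer equations for the thrice-punctured line in depth two. arXiv:2106.10145.

\bibitem[BD]{BD}
A.~Beilinson and P.~Deligne.
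Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs.
In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, pages 97--121. Amer. Math. Soc., 1994.

\bibitem[BeDo]{BeDo}
L.~A. Betts and N.~Dogra.
The local theory of unipotent Kummer maps and refined Selmer schemes. arXiv:1909.05734.

\bibitem[BKL]{BKL}
L.~A. Betts, T.~Kumpitsch, and M.~L\"udtke.
Chabauty--Kim, finite descent, and the Section Conjecture for locally geometric sections. arXiv:2305.09462.

\bibitem[Br1]{Br1}
F.~Brown. Mixed Tate motives over $\ZZ$. \emph{Ann. of Math.}, 175:949--976, 2012.

\bibitem[Br2]{Br2}
F.~Brown. Integral points on curves, the unit equation, and motivic periods. arXiv:1704.00555.

\bibitem[Bur]{Bur}
J.~I. Burgos Gil. \emph{The regulators of Beilinson and Borel}. CRM Monograph Series 15. Amer. Math. Soc., 2002.

\bibitem[CDC1]{CDC1}
D.~Corwin and I.~Dan-Cohen.
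The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory I. arXiv:1812.05707.

\bibitem[CDC2]{CDC2}
I.~Dan-Cohen and D.~Corwin.
The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory II. arXiv:1811.07364.

\bibitem[CDL]{CDL}
D.~Corwin, I.~Dan-Cohen, and M.~L\"udtke.
Mixed Tate Chabauty--Kim beyond the polylog quotient. arXiv:2610.25365.

\bibitem[CU]{CU}
A.~Chatzistamatiou and S.~\"Unver.
On $p$-adic periods for mixed Tate motives over a number field. arXiv:1110.0923.

\bibitem[DC]{DC}
I.~Dan-Cohen. Mixed Tate motives and the unit equation II. \emph{Algebra Number Theory}, 14, 2020.

\bibitem[DCW1]{DCW1}
I.~Dan-Cohen and S.~Wewers.
Explicit Chabauty--Kim theory for the thrice punctured line in depth two. \emph{Proc. London Math. Soc.}, 110, 2015.

\bibitem[DCW2]{DCW2}
I.~Dan-Cohen and S.~Wewers. Mixed Tate motives and the unit equation. \emph{Int. Math. Res. Not.}, 2016.

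\bibitem[Del]{Del}
P.~Deligne. Le groupe fondamental unipotent motivique de $\Gm-\mu_N$, pour $N=2,3,4,6$ ou $8$. \emph{Publ. Math. IH\'ES}, 112:101--141, 2010.

\bibitem[DG]{DG}
P.~Deligne and A.~B. Goncharov.
Groupes fondamentaux motiviques de Tate mixte. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 38:1--56, 2005.

\bibitem[GT1]{GT1}
B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.}, 171:1753--1850, 2010.

\bibitem[GT2]{GT2}
B.~Green and T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.}, 175:465--540, 2012.

\bibitem[Har]{Har}
A.~J. Harper. Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers. \emph{Compos. Math.}, 152:1121--1158, 2016.

\bibitem[Kim]{Kim}
M.~Kim. The motivic fundamental group of $\PP^1\setminus\{0,1,\infty\}$ and the theorem of Siegel. \emph{Invent. Math.}, 161:629--656, 2005.

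\bibitem[Kou]{Kou}
D.~Koukoulopoulos. \emph{The distribution of prime numbers}. Graduate Studies in Mathematics 203. Amer. Math. Soc., 2019.

\bibitem[KRS]{KRS}
A.~Kupers, D.~Rudenko, and I.~Sierra. Mixed Tate motives over number fields. arXiv:2608.26392.

\bibitem[LL]{LL}
X.~Li and M.~L\"udtke. Polylogarithmic Chabauty--Kim loci over number fields. arXiv:2608.20615.

\bibitem[LS]{LS}
J.~C. Lagarias and K.~Soundararajan. Counting smooth solutions to the equation $A+B=C$. \emph{Proc. London Math. Soc.}, 104:770--798, 2012.

\bibitem[Lud]{Lud}
M.~L\"udtke. The motivic Selmer scheme of the thrice-punctured line. arXiv:2608.11509.

\bibitem[Reu]{Reu}
C.~Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\end{thebibliography}

\end{document}
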